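\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\def\NN{\mathbb{N}}
\def\EE{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Dyson and Morris Constant Term Identities for the
Moore--Read and Halperin Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the norms on the unit circle of the Moore--Read Pfaffian and of
the Halperin wave function with exponents $(m+2,m+2,m)$, for both the Dyson
and the Morris weight. The formulas follow from an orthogonality relation for
polynomials indexed by perfect matchings. We also show that the Halperin
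functions with exponents $(m+d,m+d,m)$ and two blocks of equal size have
product formulas of Morris type, for all $m$ and all sizes, exactly when
$d\le 2$.
\end{abstract}

\section{Introduction}

The constant term identities of Dyson (1962) and Morris (1982) give the norm
of a power of the Vandermonde product
$\Delta=\prod_{1\le i<j\le N}(x_i-x_j)$. For polynomials $f,g$ in
$x_1,\dots,x_N$ and for $a,b$ in $\NN=\{0,1,2,\dots\}$, put
\[
W_{a,b}:=\prod_{i=1}^N(1-x_i)^a\Big(1-\frac1{x_i}\Big)^{b},\qquad
\ip fg_{a,b}:=\CT f(x)\,g(x^{-1})\,W_{a,b},
\]
where $\CT$ is the constant term. We omit the subscript when $a=b=0$. If $f$
has real coefficients, then $\ip ff$ is the sum of their squares, and also the
mean of $|f|^2$ on the torus $|x_1|=\dots=|x_N|=1$. For a sequence
$s=(s_0,\dots,s_{N-1})$ in $\NN$, put
\[
\Pi_s(a,b):=\prod_{j=0}^{N-1}\frac{(a+b+s_j)!\,s_j!}{(a+s_j)!\,(b+s_j)!},
\qquad\text{and let}\qquad D_N(k):=\frac{(Nk)!}{k!^N}.
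\]

\begin{theorem}[Dyson, Morris]\label{t-morris}
For $a,b,k\in\NN$ and $s_j=jk$,
\[
\ip{\Delta^k}{\Delta^k}_{a,b}=D_N(k)\,\Pi_s(a,b).
\]
\end{theorem}

The case $a=b=0$ was conjectured by Dyson \cite{dyson} and proved by Gunson
\cite{gunson} and Wilson \cite{wilson}. The general case is due to Morris
\cite{morris} and is equivalent to Selberg's integral \cite{selberg}.

The polynomial $\Delta^k$ is Laughlin's wave function for the fractional
quantum Hall effect, and Dyson's identity is a sum rule for its coefficients
\cite{dgil}. This raises the problem of finding the corresponding identities
for the other standard wave functions. We consider two families.

The first was introduced by Halperin \cite{halperin}. For $N=n_1+n_2$ and
$m,d\in\NN$, let
\[
H^{m,d}_{n_1,n_2}:=\Delta^m\prod_{1\le i<j\le n_1}(x_i-x_j)^d
\prod_{n_1<i<j\le N}(x_i-x_j)^d .
\]
This is the state of type $(m+d,m+d,m)$. The second is the Pfaffian state of
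Moore and Read \cite{mr}, defined for $N=2n$ and $k\ge1$ by
\[
\Phi_{n,k}:=\Delta^k\,\Pf\Big(\frac1{x_i-x_j}\Big).
\]
Here and below, skew-symmetric matrices have zero diagonal.

Forrester \cite{forrester} conjectured the norms of wave functions in which
the exponent is raised by one inside certain blocks of variables, and Baker and
Forrester \cite{bf} gave $q$-analogs. The case of one such block was proved by
K\'arolyi, Nagy, Petrov, and Volkov \cite{knpv}, and that of several blocks by
Zhou \cite{zhou}. Huang, Jiang, and Zhou \cite{hjz} have recently inserted
Macdonald polynomials into the one-block identity. In all of these results the
exponents differ by at most one, so among the Halperin functions they cover
only $d\le1$. Bershtein, Fateev, and Litvinov \cite{bfl} evaluated Selberg
integrals that contain one factor of Moore--Read type, whereas a norm contains
two. We know of no earlier formula, proved or conjectured, for the norm of
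$\Phi_{n,k}$ with general $k$, or for that of $H^{m,2}_{n,n}$ with $m\ge1$. The
latter family includes Halperin's $(3,3,1)$ state.

We obtain both from an orthogonality relation. For $k\ge1$ and a perfect
matching $M$ of $[2n]:=\{1,\dots,2n\}$, whose edges are written $ij$ with
$i<j$, let
\[
\Psi_M:=\Delta^k\prod_{ij\in M}\frac{1}{x_i-x_j}.
\]
Write $\chi(S)$ for $1$ or $0$ according as $S$ is true or false, and put
\begin{equation}\label{e-csigma}
c:=\frac{k}{4k-2},\qquad
\sigma_j:=jk-\chi(j\text{ is odd})\quad(0\le j<2n).
\end{equation}

\begin{theorem}\label{t-main}
For $n,k\ge1$, $a,b\in\NN$, and perfect matchings $M,M'$ of $[2n]$,
\[
\ip{\Psi_M}{\Psi_{M'}}_{a,b}
=\chi(M=M')\,(2n-1)!!\;c^n\,D_{2n}(k)\,\Pi_\sigma(a,b).
\]
\end{theorem}

\begin{cor}\label{c-main}
For $n,k\ge1$ and $a,b\in\NN$,
\begin{align}
\ip{\Phi_{n,k}}{\Phi_{n,k}}_{a,b}
&=\big((2n-1)!!\big)^2\,c^n\,D_{2n}(k)\,\Pi_\sigma(a,b),\label{e-mr}\\
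\ip{H^{k-1,2}_{n,n}}{H^{k-1,2}_{n,n}}_{a,b}
&=n!\,(2n-1)!!\;c^n\,D_{2n}(k)\,\Pi_\sigma(a,b).\label{e-331}
\end{align}
\end{cor}

For example, $\Phi_{2,1}=m_{22}-m_{211}+6m_{1111}$ in terms of monomial
symmetric polynomials. The squares of its coefficients add up to $6+12+36=54$,
and \eqref{e-mr} gives $9\cdot\frac14\cdot24=54$.

Two related norms are products of a different shape. The first is that of the
Halperin function in an odd number of variables. The second is that of
\[
\Phi^*_{n,k}:=\Delta^k\,\Pf\Big(\frac{x_i+x_j}{x_i-x_j}\Big),
\]
the Moore--Read state with one quasihole at $0$ and one at $\infty$.

\begin{theorem}\label{t-odd}
For $n,k\ge1$,
\begin{align}
\ip{H^{k-1,2}_{n+1,n}}{H^{k-1,2}_{n+1,n}}
&=\binom{2n+1}{n}^{\!-1}D_{2n+1}(k)\prod_{j=1}^n\frac{(4j^2-2)k+1}{2k-1},
\label{e-odd}\\
\ip{\Phi^*_{n,k}}{\Phi^*_{n,k}}
&=D_{2n}(k)\prod_{j=1}^n\frac{8j(j-1)k+1}{2k-1}.\label{e-qh}
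\end{align}
\end{theorem}

Finally, $d=2$ is the last case of its kind. A \emph{root sequence of height
$L$} is a sequence $0\le s_0\le\dots\le s_{N-1}$ of integers with
$s_j+s_{N-1-j}=L$ for all $j$. Let $\Psi$ have degree $L$ in each variable. We
say that $\Psi$ \emph{has a Morris formula} if, for some root sequence $s$ of
height $L$,
\begin{equation}\label{e-formula}
\ip\Psi\Psi_{a,b}=\ip\Psi\Psi\,\Pi_s(a,b)\qquad\text{for all $a,b\in\NN$.}
\end{equation}

\begin{theorem}\label{t-class}
Let $d\in\NN$. Then $H^{m,d}_{n,n}$ has a Morris formula for all $m\ge0$ and
$n\ge1$ if and only if $d\le2$.
\end{theorem}

The proof of Theorem \ref{t-main} treats the dependence on $a,b$ separately
from the value at $a=b=0$. The constant term is a polynomial in $a$, and we
read off its roots from the orders to which $\Psi_M$ vanishes when several
variables coincide. For this we use the technique of Gessel and Xin \cite{gx}
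in the form given by Gessel, Lv, Xin, and Zhou \cite{glxz}, together with a
rationality theorem from \cite{glxz}. The value at $a=b=0$ comes from a
differential operator of Sekiguchi type. The Appendix restates the result as a
Selberg integral with a real exponent.

\section{Orders of vanishing, matchings, and a differential identity}

This section contains the tools. Theorem \ref{t-crit} is a criterion for a
Morris formula. Lemma \ref{l-const} lets us identify symmetric rational
functions from their double poles. We use it to prove Proposition \ref{p-mu},
which supplies all the constants. Throughout,
\[
X:=x_1\cdots x_N,\qquad
E:=\Delta(x)^k\Delta(x^{-1})^k=\prod_{i\ne j}\Big(1-\frac{x_i}{x_j}\Big)^{k},
\]
so that $\CT E=D_N(k)$.

\subsection{A product criterion}

Expand a nonzero polynomial $F$ as
\begin{equation}\label{e-expand}
F=\sum_\alpha f_\alpha\prod_{i=1}^N(1-x_i)^{\alpha_i}.
\end{equation}
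For $T\subseteq[N]$, let $\ord_TF$ be the least value of
$\sum_{i\in T}\alpha_i$ among the $\alpha$ with $f_\alpha\ne0$. Then $\ord_T$ is
additive on products, and $\ord_T(x_i-x_j)=\chi(i,j\in T)$. Such orders were
used by Wen and Wang \cite{ww} to classify quantum Hall states.

Let $s$ be a root sequence of height $L$, and put $S_t:=s_0+\dots+s_{t-1}$. We
have $2S_N=NL$ and $S_N-S_{N-t}=tL-S_t$, so
\begin{equation}\label{e-sym}
tL-2S_t=(N-t)L-2S_{N-t}\qquad(0\le t\le N).
\end{equation}
We say that $F$ has \emph{pattern} $s$ if it is homogeneous of degree $NL$ and
$\ord_TF\ge2S_{|T|}$ for every $T\subseteq[N]$. We call $s$ \emph{regular} if
\begin{equation}\label{e-reg}
2S_t>t\,(s_{t-1}-1)\qquad(1\le t\le N).
\end{equation}

Fix $b\in\NN$ and a polynomial $F$ with pattern $s$. For every integer $a$
define
\[
Q(a):=\CT FX^{-L}W_{a,b},
\]
where $(1-x_i)^a$ is expanded in nonnegative powers of $x_i$. The next two
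lemmas adapt \cite[Lemmas 2.1 and 2.2]{glxz} to an arbitrary pattern.

\begin{lem}\label{l-poly}
$Q(a)$ is a polynomial in $a$ of degree at most $Nb$, and $Q(0)=\CT FX^{-L}$.
\end{lem}

\begin{proof}
The terms of the Laurent polynomial $FX^{-L}\prod_i(1-1/x_i)^b$ have total
degree between $-Nb$ and $0$, and its part of degree $0$ is $FX^{-L}$. This
gives the value of $Q(0)$. The coefficient of a monomial of total degree $r$ in
$\prod_i(1-x_i)^a$ is a polynomial in $a$ of degree at most $r$, and only
$r\le Nb$ can contribute to $Q(a)$.
\end{proof}

\begin{lem}\label{l-roots}
If $s$ is regular, then $Q(-h)=0$ for every integer $h$ such that
$s_j<h\le s_j+b$ for some $j$.
\end{lem}

\begin{proof}
Suppose that $Q(-h)\ne0$. Since
$W_{-h,b}=(-1)^{Nb}X^{-b}\prod_i(1-x_i)^{b-h}$, there is a term of
\eqref{e-expand} with $f_\alpha\ne0$ such that, for every $i$, the coefficient
of $x^{L+b}$ in $(1-x)^{\alpha_i+b-h}$ is nonzero. So for every $i$ we have
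\[
\alpha_i\le h-b-1\qquad\text{or}\qquad\alpha_i\ge L+h.
\]
Let $T$ be the set of $i$ for which the first inequality holds, and let
$t=|T|$.

If $t\ge1$, then \eqref{e-reg} gives
\[
t(s_{t-1}-1)<2S_t\le\sum_{i\in T}\alpha_i\le t(h-b-1),
\]
and therefore
\begin{equation}\label{e-low}
h>s_{t-1}+b.
\end{equation}

If $t\le N-1$, we use $NL\ge\sum_i\alpha_i\ge2S_t+(N-t)(L+h)$. By
\eqref{e-sym} and \eqref{e-reg},
\[
(N-t)h\le tL-2S_t=(N-t)L-2S_{N-t}<(N-t)(L-s_{N-t-1}+1).
\]
Since $L-s_{N-t-1}=s_t$, this gives
\begin{equation}\label{e-up}
h\le s_t.
\end{equation}

Now let $s_j<h\le s_j+b$. If $t>j$ this contradicts \eqref{e-low}, and if
$t\le j$ it contradicts \eqref{e-up}.
\end{proof}

The $Nb$ roots listed in Lemma \ref{l-roots} need not be distinct. As in
\cite{glxz}, this is handled by the following fact. It is the case of equal
parameters of \cite[Proposition 2.4]{glxz}, together with the description of
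the denominator given after the proof there.

\begin{prop}\label{p-rat}
For each Laurent polynomial $f$ there is a rational function $R_f$, with no
pole in $\NN$, such that $\CT fE=R_f(k)D_N(k)$ for all $k\in\NN$.
\end{prop}

\begin{theorem}\label{t-crit}
Let $s$ be a regular root sequence of height $L$, and let $F$ have pattern $s$.
Then for all $a,b\in\NN$,
\begin{equation}\label{e-crit}
\CT FX^{-L}W_{a,b}=\Pi_s(a,b)\,\CT FX^{-L}.
\end{equation}
\end{theorem}

\begin{proof}
Note that
\begin{equation}\label{e-pi}
\Pi_s(a,b)=\prod_{j=0}^{N-1}\prod_{i=1}^b\frac{a+s_j+i}{s_j+i}.
\end{equation}
Suppose first that $s_{j+1}-s_j\ge b$ for all $j$. By Lemmas \ref{l-poly} and
\ref{l-roots}, the two sides of \eqref{e-crit} are polynomials in $a$ of degree
at most $Nb$ that agree at $a=0$ and have $Nb$ distinct roots in common. Hence
they are equal.

In general, let $s^{(k)}_j:=s_j+jk$ for $k\in\NN$. This is a root sequence of
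height $L+(N-1)k$. It is regular, because both sides of \eqref{e-reg} increase
by $kt(t-1)$, and it is a pattern of $F\Delta^{2k}$. For $k\ge b$ the first
case applies to $F\Delta^{2k}$. Since $\Delta^{2k}X^{-(N-1)k}=\pm E$, we obtain
\[
R_{fW_{a,b}}(k)=\Pi_{s^{(k)}}(a,b)\,R_f(k)\qquad(k\ge b),
\]
where $f=FX^{-L}$. By Proposition \ref{p-rat} and \eqref{e-pi}, both sides are
rational functions of $k$ with no pole at $0$. So they agree at $k=0$, which is
\eqref{e-crit}.
\end{proof}

If $\Psi$ is a product of differences $x_i-x_j$ and has degree $L$ in each
variable, then
\begin{equation}\label{e-conj}
\Psi(x^{-1})=(-1)^{NL/2}X^{-L}\Psi(x).
\end{equation}
So such a $\Psi$ satisfies \eqref{e-formula} whenever $\Psi^2$ has a regular
pattern $s$ of height $L$.

\subsection{Sums over matchings}

For $i\ne j$ put
\[
p_{ij}:=\frac{x_ix_j}{(x_i-x_j)^2},\qquad q_{ij}:=\frac{x_i+x_j}{x_i-x_j}.
\]
Then $q_{ij}^2=1+4p_{ij}$ and $E=\prod_{i<j}(-p_{ij})^{-k}$. Define
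\[
\mu_N(u):=\sum_M u^{N-2|M|}\prod_{ij\in M}p_{ij},
\]
where $M$ runs over all matchings of $[N]$, perfect or not.

We call a rational function \emph{tame} if its denominator is a product of
factors $x_i$ and $x_i-x_j$, and if it stays finite when one variable tends to
$0$ or $\infty$ while the others have fixed generic values. Every polynomial in
the $q_{ij}$ is tame.

\begin{lem}\label{l-const}
Let $G$ be a symmetric rational function with at most a simple pole along
$x_1=x_2$. Then $G$ has no pole along any hyperplane $x_i=x_j$. If $G$ is also
tame, then it is constant.
\end{lem}

\begin{proof}
A nonzero function that is invariant under the exchange of $x_1$ and $x_2$ has
even order along $x_1=x_2$. This and symmetry give the first statement. If $G$
is tame, then as a function of any one variable it has no pole on the Riemann
sphere.
\end{proof}

To find the constant we let $x_1\to\infty$, then $x_2\to\infty$, and so on. We
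denote this iterated limit by $\Lambda$. For $i<j$ we have $\Lambda q_{ij}=1$
and $\Lambda p_{ij}=0$, so $\Lambda\mu_N(u)=u^N$.

The next lemma contains two identities of the kind familiar from bosonization.

\begin{lem}\label{l-bos}
For $n\ge0$,
\begin{align}
\Pf(q_{ij})_{1\le i,j\le2n}^{\,2}&=2^{2n}\,\mu_{2n}(1/2),\label{e-bos1}\\
\sum_\varepsilon\ \prod_{1\le i<j\le2n+1}p_{ij}^{-\varepsilon_i\varepsilon_j}
&=2^{n+1/2}\,\mu_{2n+1}(1/\sqrt2),\label{e-bos2}
\end{align}
where $\varepsilon$ runs over the elements of $\{\pm1\}^{2n+1}$ with sum $1$.
\end{lem}

\begin{proof}
We use induction on $n$; for $n=0$ all four expressions equal $1$. Each of them
is symmetric and has at most a double pole along $x_1=x_2$. Each is also tame.
Only the left side of \eqref{e-bos2} needs comment. Its terms are invariant
under $x\mapsto x^{-1}$, and a term has degree
$\sum_{j\ne i}\varepsilon_i\varepsilon_j=\varepsilon_i-1\le0$ in $x_i$.

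Now divide by $p_{12}$ and let $x_1\to x_2$. Then $\mu_N(u)$ becomes
$\mu_{N-2}(u)$ in the variables $x_3,\dots,x_N$. The left side of
\eqref{e-bos1} becomes $4$ times the same expression in $x_3,\dots,x_N$, as we
see by expanding the Pfaffian along its first row. On the left side of
\eqref{e-bos2} only the terms with $\varepsilon_1=-\varepsilon_2$ survive, and
in them the factors $p_{1j}$ and $p_{2j}$ cancel. So this side becomes $2$
times the same expression in $x_3,\dots,x_N$. By induction, the two sides of
each identity have the same double pole. By Lemma \ref{l-const} they differ by
a constant.

The limit $\Lambda$ of both right sides is $1$. For the left side of
\eqref{e-bos1} it is also $1$, since a Pfaffian whose entries above the
diagonal are all $1$ equals $1$. On the left side of \eqref{e-bos2}, letting
$x_1\to\infty$ keeps only the terms with $\varepsilon_1=1$, and turns such a
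term into
\[
\prod_{j\ge2}x_j^{-\varepsilon_j}\prod_{2\le i<j}p_{ij}^{-\varepsilon_i\varepsilon_j}.
\]
This has degree $-\varepsilon_2-1$ in $x_2$. Letting $x_2\to\infty$ therefore
keeps only the terms with $\varepsilon_2=-1$, and leaves the original sum in
$x_3,\dots,x_N$. Repeating this step shows that the limit is $1$.
\end{proof}

\subsection{A differential identity}

Let $k\ge1$, $g:=2k(2k-1)$, and $\theta_i:=x_i\,\partial/\partial x_i$. The
operator in the next lemma is a known generating function for the integrals of
the Calogero--Sutherland system; see Sekiguchi \cite{sekiguchi}, and Oshima and
Sekiguchi \cite{os} for expansions over matchings. We take its coupling to be
$2k$ rather than $k$, so that the weight $E$ itself is an eigenfunction. We
include a direct proof.

\begin{lem}\label{l-diff}
We have
\begin{equation}\label{e-diff}
\sum_M g^{|M|}\prod_{ij\in M}p_{ij}\prod_{l\notin M}(z+\theta_l)\,E
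=\prod_{i=1}^N\big(z+k(N+1-2i)\big)\,E,
\end{equation}
where $M$ runs over all matchings of $[N]$, and $l\notin M$ means that no edge
of $M$ contains $l$.
\end{lem}

\begin{proof}
Let $G$ be the left side divided by $E$. It is symmetric. The formulas
\[
\theta_iE=k\sum_{j\ne i}q_{ij}\,E,\qquad
\theta_iq_{ij}=-\theta_jq_{ij}=-2p_{ij},\qquad
\theta_ip_{ij}=-p_{ij}q_{ij}
\]
show that $G$ is a polynomial in the $q_{ij}$, and that it is congruent to
$\prod_i\big(z+k\sum_{j\ne i}q_{ij}\big)$ modulo the ideal generated by the
$p_{ij}$. So $G$ is tame, and $\Lambda G$ is the product on the right side of
\eqref{e-diff}. By Lemma \ref{l-const}, it remains to show that $G$ has at most
a simple pole along $x_1=x_2$.

Suppose that $M$ does not contain the edge $12$ but covers at least one of $1$
and $2$. Then $\prod_{ij\in M}p_{ij}$ has no pole along $x_1=x_2$, and at most
one of $\theta_1,\theta_2$ is applied to $E$. This term contributes at most a
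simple pole to $G$.

The other matchings come in pairs $M'$ and $M'\cup\{12\}$, where $M'$ is a
matching of $\{3,\dots,N\}$. Such a pair contributes
\[
E^{-1}\big[(z+\theta_1)(z+\theta_2)+g\,p_{12}\big]\big((x_1-x_2)^{2k}E_1\big),
\]
where $E_1$ has no pole along $x_1=x_2$. The operator $\theta_1\theta_2$
produces the term $-2k(2k-1)x_1x_2(x_1-x_2)^{2k-2}E_1$, which cancels the term
coming from $g\,p_{12}$. All remaining terms vanish to order at least $2k-1$
along $x_1=x_2$, while $E$ vanishes to order exactly $2k$.
\end{proof}

\begin{prop}\label{p-mu}
Let $k\ge1$ and $n=\lfloor N/2\rfloor$, and let $c$ be as in \eqref{e-csigma}.
Then
\[
\CT\mu_N(u)E=D_N(k)\,u^{N-2n}\prod_{j=1}^n\big(u^2-c\,(N+1-2j)^2\big).
\]
\end{prop}

\begin{proof}
For each matching $M$, the product $E\prod_{ij\in M}p_{ij}$ is a Laurent
polynomial, since $k\ge1$. For $l\notin M$ the operator $\theta_l$ commutes
with multiplication by $\prod_{ij\in M}p_{ij}$, and $\CT\theta_lf=0$ for every
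Laurent polynomial $f$. So the constant term of \eqref{e-diff} reads
\[
\sum_Mg^{|M|}z^{N-2|M|}\CT E\prod_{ij\in M}p_{ij}
=D_N(k)\,z^{N-2n}\prod_{j=1}^n\big(z^2-k^2(N+1-2j)^2\big).
\]
Put $z=u\sqrt g$, divide by $g^{N/2}$, and use $k^2/g=c$.
\end{proof}

\section{The Moore--Read constant term identity}

In this section $N=2n$ and $k\ge1$. Put $\pi_M:=\prod_{ij\in M}(x_i-x_j)$. Then
\begin{equation}\label{e-psipsi}
\Psi_M(x)\Psi_{M'}(x^{-1})=(-1)^n\frac{EX}{\pi_M\pi_{M'}}.
\end{equation}

\begin{lem}\label{l-orth}
If $M\ne M'$, then $\ip{\Psi_M}{\Psi_{M'}}_{a,b}=0$.
\end{lem}

\begin{proof}
The union of $M$ and $M'$ contains a cycle whose vertex set $C$ has at least
four elements. So $1/(\pi_M\pi_{M'})$ is the product of a function of the
variables outside $C$ and of a function $\varphi$ of the variables in $C$,
where $1/\varphi$ is a product of $|C|$ pairwise nonproportional differences.

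Sum $\varphi$ over all permutations of $C$. The sum is symmetric and has at
most simple poles, all along hyperplanes $x_i=x_j$. By Lemma \ref{l-const} it
is a polynomial. It is homogeneous of negative degree, so it is $0$.

The factor $EXW_{a,b}$ is symmetric, and permuting the variables does not
change a constant term. Hence \eqref{e-psipsi} gives
$|C|!\,\ip{\Psi_M}{\Psi_{M'}}_{a,b}=0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t-main}}]
By Lemma \ref{l-orth} we may assume that $M=M'$. Then the right side of
\eqref{e-psipsi} is $(-1)^nE\prod_{ij\in M}p_{ij}$, and by symmetry its
constant term is the same for all $(2n-1)!!$ perfect matchings. Proposition
\ref{p-mu} with $u=0$ gives
\[
(2n-1)!!\,\ip{\Psi_M}{\Psi_M}=(-1)^n\CT\mu_{2n}(0)E
=\big((2n-1)!!\big)^2c^nD_{2n}(k).
\]
This is the case $a=b=0$.

The polynomial $\Psi_M$ is a product of differences and has degree
$L=(N-1)k-1$ in each variable. The sequence $\sigma$ is a root sequence of
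height $L$, and its partial sums satisfy
\[
2S_t=kt(t-1)-2\lfloor t/2\rfloor .
\]
A set $T$ of size $t$ contains at most $\lfloor t/2\rfloor$ edges of $M$, so
$\ord_T\Psi_M^2\ge2S_t$. Thus $\Psi_M^2$ has pattern $\sigma$. Moreover
\[
2S_t-t(\sigma_{t-1}-1)=
\begin{cases}t,&\text{if $t$ is even,}\\ 1,&\text{if $t$ is odd,}\end{cases}
\]
so $\sigma$ is regular. Theorem \ref{t-crit} and \eqref{e-conj} now give
$\ip{\Psi_M}{\Psi_M}_{a,b}=\ip{\Psi_M}{\Psi_M}\,\Pi_\sigma(a,b)$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{c-main}}]
By the definition of the Pfaffian, $\Phi_{n,k}=\sum_M\pm\Psi_M$, with one term
for each of the $(2n-1)!!$ perfect matchings. By Cauchy's determinant,
\[
H^{k-1,2}_{n,n}=\pm\Delta^k\det\Big(\frac1{x_i-x_{n+j}}\Big)_{1\le i,j\le n}.
\]
This is a sum of $n!$ distinct terms $\pm\Psi_M$. Both formulas follow from
Theorem \ref{t-main}.
\end{proof}

Replacing the determinant by a permanent changes only the signs. So the
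permanent state of \cite{rr} also has the norm \eqref{e-331}.

\section{Quasiholes and an odd number of variables}

Both identities of Theorem \ref{t-odd} are values of Proposition \ref{p-mu} at
a nonzero $u$.

\begin{proof}[Proof of Theorem {\rm\ref{t-odd}}]
Let $N=2n+1$. Let $\varepsilon_i=1$ for $i\le n+1$ and $\varepsilon_i=-1$
otherwise, so that $\sum_{i<j}\varepsilon_i\varepsilon_j=-n$. Then
$H:=H^{k-1,2}_{n+1,n}=\prod_{i<j}(x_i-x_j)^{k+\varepsilon_i\varepsilon_j}$, and
\[
H(x)H(x^{-1})=(-1)^nE\prod_{i<j}p_{ij}^{-\varepsilon_i\varepsilon_j}.
\]
The constant term is the same for all $\binom{2n+1}{n}$ rearrangements of
$\varepsilon$. By \eqref{e-bos2} and Proposition \ref{p-mu},
\[
\binom{2n+1}{n}\ip HH=(-1)^n2^{n+1/2}\CT\mu_{2n+1}(1/\sqrt2)E
=D_{2n+1}(k)\prod_{j=1}^n(8cj^2-1).
\]
This is \eqref{e-odd}.

Now let $N=2n$. The substitution $x\mapsto x^{-1}$ changes the sign of each
$q_{ij}$. By \eqref{e-bos1} and Proposition \ref{p-mu},
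\[
\ip{\Phi^*_{n,k}}{\Phi^*_{n,k}}=(-4)^n\CT\mu_{2n}(1/2)E
=D_{2n}(k)\prod_{j=1}^n\big(4c(2j-1)^2-1\big).
\]
This is \eqref{e-qh}.
\end{proof}

\section{On the Halperin wave functions}

Theorem \ref{t-crit} also applies when there are more blocks. Let
$d_1,\dots,d_r$ be positive integers, and let $\ell\ge0$ be a common multiple
of them. Partition $[N]$ into blocks $B_1,\dots,B_r$ with $|B_i|=\ell/d_i+1$.
Let $v_0\le\dots\le v_{N-1}$ be the terms of the $r$ progressions
$0,d_i,2d_i,\dots,\ell$, listed together with multiplicity.

\begin{prop}\label{p-multi}
Suppose that $\sum_{i=1}^r(1-1/d_i)\le1$. Then for $m\in\NN$ the polynomial
\[
\Psi:=\Delta^m\prod_{i=1}^r\ \prod_{\substack{j,l\in B_i\\ j<l}}(x_j-x_l)^{d_i}
\]
satisfies \eqref{e-formula} with $s_j=jm+v_j$.
\end{prop}

\begin{proof}
The degree of $\Psi$ in each variable is $L=(N-1)m+\ell$, and $s$ is a root
sequence of height $L$. If $|T|=t$ and $|T\cap B_i|=t_i$, then
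\[
\ord_T\Psi^2=mt(t-1)+\sum_id_it_i(t_i-1).
\]
Here $d_it_i(t_i-1)$ is twice the sum of the first $t_i$ terms of the $i$th
progression. Hence $\ord_T\Psi^2\ge2S_t$, and $\Psi^2$ has pattern $s$.

It remains to check \eqref{e-reg}. Put $v=v_{t-1}$. Then
\begin{equation}\label{e-regv}
2S_t-t(s_{t-1}-1)=\sum_{j<t}(2v_j-v+1)\ge v+1+\sum_{j:\,v_j<v}(2v_j-v+1).
\end{equation}
This is positive if $v=0$. If $v\ge1$, write $v-1=e_id_i+\rho_i$ with
$0\le\rho_i<d_i$. The $i$th progression contributes $-(e_i+1)\rho_i$ to the
last sum in \eqref{e-regv}. Since $\rho_i\le d_i-1$,
\[
(e_i+1)\rho_i\le e_i(d_i-1)+(\rho_i+1)(1-1/d_i)=v\,(1-1/d_i).
\]
So the right side of \eqref{e-regv} is at least $1$. Now apply Theorem
\ref{t-crit} and \eqref{e-conj}.
\end{proof}

The hypothesis says that at most one $d_i$ exceeds $1$, or that exactly two do
and both equal $2$. When all $d_i$ equal $1$, the proposition is a special case
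of the identities in \cite{bf,zhou}. In general it determines only the
dependence on $a$ and $b$, and not the factor $\ip\Psi\Psi$.

To prove Theorem \ref{t-class} we also need one explicit evaluation. Put
\[
A(d):=3d^3+13d^2+28d+36,\qquad B(d):=d^3+8d^2+13d+18.
\]

\begin{lem}\label{l-four}
For $H=H^{1,d}_{2,2}$,
\[
\frac{\ip HH_{1,1}}{\ip HH}
=\frac{2(d+5)}{d+4}\left(1+\frac{(d+6)B(d)}{(d+3)A(d)}\right).
\]
\end{lem}

\begin{proof}
We integrate over the torus. Put $x_1,x_2=e^{i(\phi\pm\xi)}$ and
$x_3,x_4=e^{i(\psi\pm\eta)}$, with all four angles uniform, and put
$U=\cos\xi$, $V=\cos\eta$, $w=\cos(\phi-\psi)$. Then
\[
|H|^2=16\,(2\sin\xi)^{2d+2}(2\sin\eta)^{2d+2}R^2,\qquad
R:=w^2-2wUV+U^2+V^2-1 .
\]
By homogeneity we may replace $W_{1,1}$ by $2+2|e_1|^2+|e_2|^2$, where $e_j$ is
the $j$th elementary symmetric polynomial. We have
\[
|e_1|^2=4(U^2+V^2+2wUV),\qquad |e_2|^2=4(w+2UV)^2.
\]

Let $\EE$ be the mean for the probability density proportional to
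$(\sin\xi\sin\eta)^{2d+2}$. Then $U,V,w$ are independent, and their odd moments
vanish. The moments of $w$ of orders $2,4,6$ are $\frac12,\frac38,\frac5{16}$.
Those of $U$ and of $V$ are
\[
\nu_2=\frac1{2(d+2)},\qquad
\nu_4=\frac{3\nu_2}{2(d+3)},\qquad
\nu_6=\frac{5\nu_4}{2(d+4)}.
\]
Expanding, we find
\begin{align*}
\EE R^2&=\tfrac38-2\nu_2+2\nu_4+4\nu_2^2,\\
\EE R^2|e_1|^2&=3\nu_2-8\nu_4+8\nu_6-4\nu_2^2+8\nu_2\nu_4,\\
\EE R^2|e_2|^2&=\tfrac14-2\nu_2+4\nu_4+24\nu_2^2-96\nu_2\nu_4
+64\nu_4^2+32\nu_2\nu_6 .
\end{align*}
Substituting the moments gives
\begin{gather*}
\EE R^2=\frac{A(d)}{8(d+2)^2(d+3)},\qquad
\frac{\EE R^2|e_1|^2}{\EE R^2}=\frac4{d+4},\\
\frac{\EE R^2|e_2|^2}{\EE R^2}
=\frac{d^2+5d+12}{(d+3)(d+4)}-\frac{d(d-1)(d-2)(d+5)(d+6)}{(d+3)(d+4)A(d)}.
\end{gather*}
The lemma follows, since $A(d)-2B(d)=d(d-1)(d-2)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t-class}}]
The case $d=0$ is Theorem \ref{t-morris}. For $d=1,2$, apply Proposition
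\ref{p-multi} with $r=2$, $d_1=d_2=d$, and $\ell=d(n-1)$.

Let $d\ge3$, and suppose that $H=H^{1,d}_{2,2}$ satisfies \eqref{e-formula} for
a root sequence $s$ of height $L=d+3$. For $b=1$ both sides of
\eqref{e-formula} are polynomials in $a$, so we may put $a=-1$. Since
$W_{-1,1}=X^{-1}$ and $H(x)H(x^{-1})$ has degree $0$, the left side vanishes.
By \eqref{e-pi} we get $s_0=0$. Thus $s=(0,y,L-y,L)$ for an integer $y$ with
$0\le y\le L/2$, and
\[
\Pi_s(1,1)=\frac{2(d+5)}{d+4}\left(1+\frac{d+6}{(y+1)(d+4-y)}\right).
\]
Lemma \ref{l-four} now gives
\begin{equation}\label{e-y}
(y+1)(d+4-y)=\frac{(d+3)A(d)}{B(d)}.
\end{equation}
The left side is increasing for $0\le y\le L/2$. It equals $2(d+3)$ at $y=1$
and $3(d+2)$ at $y=2$. The right side of \eqref{e-y} lies strictly between
these two values, because
\begin{align*}
A(d)-2B(d)&=d(d-1)(d-2)>0,\\
3(d+2)B(d)-(d+3)A(d)&=4d(d+1)(2d+3)>0.
\end{align*}
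So no integer $y$ satisfies \eqref{e-y}.
\end{proof}

Two questions remain. We have not found $q$-analogs of Theorems \ref{t-main}
and \ref{t-odd}, and we have no formula for the norm of $H^{m,2}_{n_1,n_2}$ in
general when $|n_1-n_2|\ge2$.

\section{Appendix: A Selberg integral}

Theorem \ref{t-main} has an integral form in which the exponent need not be an
integer. We write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$.

\begin{cor}\label{c-selberg}
Let $\alpha,\beta>0$ and $\gamma\ge1$ be real. Put $N=2n$, $L=(N-1)\gamma-1$,
and $\sigma_j=j\gamma-\chi(j\text{ is odd})$. Then
\begin{multline*}
\int_{[0,1]^N}\frac{|\Delta(x)|^{2\gamma}}{\prod_{i=1}^n(x_{2i-1}-x_{2i})^2}
\prod_{i=1}^Nx_i^{\alpha-1}(1-x_i)^{\beta-1}\,dx\\
=(2n-1)!!\Big(\frac{\gamma}{4\gamma-2}\Big)^{n}
\frac{\Gamma(N\gamma+1)}{\Gamma(\gamma+1)^{N}}
\prod_{j=0}^{N-1}
\frac{\Gamma(\alpha+\sigma_j)\Gamma(\beta+\sigma_j)\Gamma(1+\sigma_j)}
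{\Gamma(\alpha+\beta+L+\sigma_j)}.
\end{multline*}
\end{cor}

\begin{proof}
First let $\gamma=k$ be an integer. Let $M$ be the matching with edges
$\{2i-1,2i\}$, and write $\Psi_M^2=\sum_\lambda h_\lambda x^\lambda$. For
integers $a\ge L$ and $b\ge0$, put $\alpha=-b-L$ and $\beta=a+b+1$. For
$j\ge0$ and $0\le s\le L$ we have
\begin{align*}
\CT x^{j-L}(1-x)^a(1-1/x)^b
&=(-1)^L\binom{a+b}{b+L}\frac{(\alpha)_j}{(\alpha+\beta)_j},\\
\frac{(a+b+s)!\,s!}{(a+s)!\,(b+s)!}
&=(-1)^{L-s}\binom{a+b}{b+L}
\frac{(\alpha)_{L-s}(\beta)_s\,s!}{(\alpha+\beta)_{L+s}}.
\end{align*}
With \eqref{e-conj} and $L-\sigma_j=\sigma_{N-1-j}$, Theorem \ref{t-main}
becomes
\[
\sum_\lambda h_\lambda\prod_{i=1}^N
\frac{(\alpha)_{\lambda_i}}{(\alpha+\beta)_{\lambda_i}}
=\ip{\Psi_M}{\Psi_M}\prod_{j=0}^{N-1}
\frac{(\alpha)_{\sigma_j}(\beta)_{\sigma_j}\,\sigma_j!}
{(\alpha+\beta)_{L+\sigma_j}}.
\]
Both sides are rational in $a$ and $b$, so this holds identically in $\alpha$
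and $\beta$. Multiplying by
$(\Gamma(\alpha)\Gamma(\beta)/\Gamma(\alpha+\beta))^N$ and using Euler's beta
integral gives the corollary for integer $\gamma$.

Now let $\kappa=\gamma-1>0$. Divide both sides of the corollary by Selberg's
integral \cite{selberg}
\begin{multline*}
\int_{[0,1]^N}|\Delta|^{2\kappa}\prod_{i=1}^Nx_i^{\alpha-1}(1-x_i)^{\beta-1}\,dx\\
=\prod_{j=0}^{N-1}
\frac{\Gamma(\alpha+j\kappa)\Gamma(\beta+j\kappa)\Gamma(1+(j+1)\kappa)}
{\Gamma(\alpha+\beta+(N+j-1)\kappa)\Gamma(1+\kappa)}.
\end{multline*}
On the right, the gamma functions pair off with arguments that differ by
integers, so we get a rational function of $\kappa$. On the left we get the
mean, for Selberg's density, of the symmetrization of the polynomial
$(\Delta/\pi_M)^2$. This polynomial is a linear combination of Jack polynomials
$P_\lambda^{(1/\kappa)}$, whose coefficients are rational in $\kappa$ and have
no pole for $\kappa>0$ \cite[Section VI.10]{macdonald}. By Kadell's integral
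\cite{kadell}, the mean of $P_\lambda^{(1/\kappa)}$ is
\[
P_\lambda^{(1/\kappa)}(1,\dots,1)\prod_{i=1}^N
\frac{(\alpha+(N-i)\kappa)_{\lambda_i}}
{(\alpha+\beta+(2N-i-1)\kappa)_{\lambda_i}}.
\]
So the left side is also rational in $\kappa$. The two sides agree at all
positive integers, and hence for all $\kappa>0$.
\end{proof}

\end{document}
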